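\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\she}{\mathcal E}
\newcommand{\shf}{\mathcal F}
\newcommand{\shg}{\mathcal G}
\newcommand{\shh}{\mathcal H}
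\newcommand{\shi}{\mathcal I}
\newcommand{\shj}{\mathcal J}
\newcommand{\shm}{\mathcal M}
\newcommand{\clq}{\mathsf Q}
\newcommand{\Bplus}{\mathbf B_+}
\newcommand{\Bminus}{\mathbf B_-}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}

\begin{document}

\title{Pseudo-effectivity on subvarieties and Fujita vanishing with arbitrary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Fujita's theorem \cite{Fuj} says that Serre vanishing is insensitive to nef twists: if $L$ is ample and $\shf$ is coherent, then the higher cohomology of $\shf\otimes\OO_X(mL+D)$ vanishes for $m\geq m_0(L,\shf)$ and every nef divisor $D$. K\"uronya \cite[Theorem C]{Kur} showed that on a complex projective scheme this remains true for an arbitrary $L$, in degrees above the dimension of the augmented base locus $\Bplus(L)$. In this paper we drop the nefness of $D$ as well, and determine what this costs.

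We work over an algebraically closed field $k$ of any characteristic. Varieties are integral, and subvarieties are closed. A divisor is a line bundle written additively, and $\shf(D)$ stands for $\shf\otimes\OO_X(D)$.

The role of $L$ in K\"uronya's theorem is by now well understood. Following \cite{DPS,Tot}, call $L$ \emph{$q$-ample} if for every coherent sheaf $\shf$ one has $H^i(X,\shf(mL))=0$ for $i>q$ and $m\gg0$. Lau \cite[Theorem 3.9]{Lau} proved that on a projective scheme in characteristic zero a $q$-ample $L$ satisfies Fujita vanishing for nef twists in degrees $i>q$. He also allows twists by powers of finitely many fixed $q_j$-ample divisors; the range then shrinks to $i>q+\sum q_j$, and $m_0$ depends on these divisors. For ample $L$, Keeler \cite[Theorems 4.5 and 5.5]{Kee} had obtained a bound $m_0$ that is uniform over all vector bundle twists, in degrees above their Frobenius amplitude in the sense of Arapura \cite{Ara}. A recent variant is in \cite[Section 4]{Sun}. In characteristic zero these amplitudes are defined by reduction modulo $p$.

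We will measure a twist by its numerical behaviour on subvarieties. Set
\begin{align*}
e(D)&\deq\max\{\dim Z \mid D|_Z \text{ is not pseudo-effective}\},\\
e_+(D)&\deq\max\{\dim Z \mid D|_Z \text{ is not big}\},
\end{align*}
where $Z$ runs through the positive-dimensional subvarieties of $X$, and the maximum of the empty set is $0$. Thus $e(D)=0$ exactly when $D$ is nef. On a projective scheme $e(D)$ and $e_+(D)$ are bounded by the dimensions of the diminished and the augmented base locus of $D$, respectively, whenever these loci are non-empty. They can be far smaller (Example~\ref{eg:toric}).

Our first result computes the effect of twisting by $D$ on all coherent sheaves at once. Let $X$ be projective of dimension $n$, and let $A$ be very ample. For a coherent sheaf $\shg$ and $0\leq q<n$ put
\begin{align*}
r_q(\shg)&\deq\inf\{t\in\ZZ \mid H^i(X,\shg(jA))=0 \text{ for all } i>q,\ j\geq t\},\\
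\tau_q(D)&\deq\min\{t\in\RR \mid (D+tA)|_Z \text{ is pseudo-effective whenever }\dim Z>q\}.
\end{align*}

\begin{theoremA}(Theorem~\ref{thm:A})
There is a constant $C=C(X,A)$ such that for every $0\leq q<n$ and every divisor $D$,
\[
\tau_q(D)\ \leq\ \sup_{\shg}\big(r_q(\shg(D))-r_q(\shg)\big)\ \leq\ \tau_q(D)+C ,
\]
where $\shg$ runs through all coherent sheaves on $X$ of dimension greater than $q$.
\end{theoremA}

For $q=0$ the upper bound is a form of Fujita's theorem. In general it makes K\"uronya's theorem uniform in $L$, $\shf$ and $D$ simultaneously. Namely, if $e_+(L)\leq q$ and $e(D)\leq q$, then $\tau_q(L)<0$, and $H^i(X,\shf(mL+D))$ vanishes for $i>q$ as soon as the positive integer $m$ satisfies
\[
m\ \geq\ \frac{r_q(\shf)+C}{|\tau_q(L)|}\ .
\]
For every such $L$ this is optimal up to the value of $C$ (Corollary~\ref{cor:linear}).

Next we turn to twists that satisfy a cohomological condition. As in \cite{Lau}, a divisor $D$ is \emph{$q$-almost ample} if $lD+A$ is $q$-ample for all $l\geq1$. For $q=0$ this means that $D$ is nef.

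\begin{theoremB}(Theorem~\ref{thm:B})
Let $X$ be a projective scheme, $L$ a divisor with $e_+(L)\leq q$, and $\shf$ a coherent sheaf. There is an integer $m_0(L,\shf)$ such that
\[
H^i(X,\shf(mL+D))=0\qquad\text{for $i>q$ and $m\geq m_0(L,\shf)$}
\]
for every $q$-almost ample divisor $D$, subject in characteristic zero to the condition $e(D)\leq q+1$.
\end{theoremB}

For ample $L$, the case of positive characteristic follows from Keeler's theorem, and the case $q=n-1$ in characteristic zero from \cite[Proposition 3.11]{Lau}. The condition $e(D)\leq q+1$ is automatic on surfaces, and for pseudo-effective divisors on threefolds. We have not been able to remove it in general (Question~\ref{q:open}).

The main result of the paper puts no condition on the twist, and does not require $X$ to be projective.

\begin{theoremC}(Theorem~\ref{thm:C})
Let $X$ be a proper scheme over $k$, $L$ a $q$-ample divisor, and $\shf$ a coherent sheaf. There is an integer $m_0(L,\shf)$ such that for every divisor $D$ on $X$,
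\[
H^i(X,\shf(mL+D))=0\qquad\text{for $i>\max\{q,e(D)\}$ and $m\geq m_0(L,\shf)$.}
\]
\end{theoremC}

On a projective scheme every $L$ is $e_+(L)$-ample, so for nef $D$ we recover \cite[Theorem C]{Kur} and Lau's extension of it to $q$-ample $L$. The main new feature is that the defects of $L$ and $D$ do not add up: only the larger one counts. Neither term of the maximum can be lowered (Remark~\ref{rmk:sharp}).

The proofs combine two known ideas. The first is to cut a variety repeatedly by sections of $lD-A$, as in the flag conditions of \cite{DPS} and in Brown's restriction theorem \cite{Bro}. It shows that large multiples of $D$ are built from sheaves without higher cohomology and sheaves with small support. The second, which goes back to Fujita and Keeler, is to descend from $p^\nu D$ to $D$ along Frobenius. We carry out the descent with the discriminant test elements of Hochster and Huneke \cite{HH}, which depend neither on $D$ nor on $p$.

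The paper is laid out as follows. Section 1 treats partial regularity and the filtrations attached to a divisor. Section 2 contains the Frobenius argument. Theorems A and B are proved in Section 3, and Theorem C in Section 4.

\section{Partial regularity and positivity on subvarieties}

In the first two sections $Y\subseteq\PP^N$ is a projective scheme, $A$ is the hyperplane class, and $\shm(t)\deq\shm(tA)$. All sheaves are coherent.

A \emph{complex of vector bundles} will always be bounded and placed in degrees $\leq0$. If $\she$ is such a complex, then the termwise tensor product $\she\otimes\shm$ is exact in $\shm$, and its hypercohomology satisfies
\begin{equation}\label{eqn:dim}
H^i(Y,\she\otimes\shm)=0\qquad\text{for } i>\dim\shm .
\end{equation}
We define $r_q$ for all $q\geq 0$, and also for the complexes $\she\otimes\shm$, by the formula of the introduction. Serre vanishing gives $r_q<+\infty$, and clearly $r_q(\shm(t))=r_q(\shm)-t$. A sheaf $\shm\neq 0$ of dimension $d$ has $H^d(Y,\shm(t))\neq0$ for $t\ll0$. Hence $r_q(\shm)$ is finite if $\dim\shm>q$, and equals $-\infty$ otherwise.

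\begin{lem}[{\cite[Lemma 2.2]{Kee}}]\label{lem:mumford}
If $H^i(Y,\shm(t-i))=0$ for all $i>q$, then the same holds with any $t'\geq t$ in place of $t$. In particular, $r_q(\shm)\leq t$.
\end{lem}

It follows that $r_q(\shm(mL))\to-\infty$ as $m\to\infty$ when $L$ is $q$-ample.

To shift cohomological degrees we use the exact sequence
\begin{equation}\label{eqn:shift}
0\longrightarrow\shm\longrightarrow\shm'\deq\shm(l)^{\oplus(N+1)}\longrightarrow\shm''\longrightarrow0
\end{equation}
given by the $l$-th powers of the coordinates. By taking $l$ large we can make $r_0(\shm')$ as small as we please. Moreover,
\begin{equation}\label{eqn:shift2}
H^i(Y,\shm''(j))\simeq H^{i+1}(Y,\shm(j))\qquad\text{for $i\geq1$ and $j\geq r_0(\shm')$.}
\end{equation}

Let $\rho$ be the least positive integer such that $\OO_Y$ is $\rho$-regular in the sense of Castelnuovo--Mumford, and set
\[
b(Y)\deq(\rho+1)\dim Y .
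\]
The following is a version for complexes of the subadditivity of regularity; compare \cite[Section 2]{Kee} and \cite[Theorem 3.6]{Lau}.

\begin{lem}\label{lem:subadd}
Let $\she$ be a complex of vector bundles, $\shm$ a sheaf, and $u,v$ integers. If $r_q(\she)\leq v$ and $r_{q'}(\shm)\leq u$, then
\[
r_{q+q'}(\she\otimes\shm)\leq u+v+b(Y).
\]
\end{lem}

\begin{proof}
Put $d=\dim Y$, and assume first that $q'=0$. An $m$-regular sheaf $\shg$ is a quotient of $H^0(\shg(m))\otimes\OO_Y(-m)$, and the kernel is $(m+\rho)$-regular. This follows from the long exact sequence and the surjectivity of
\[
H^0(\shg(m))\otimes H^0(\OO_Y(\rho-1))\longrightarrow H^0(\shg(m+\rho-1)).
\]
Since $\shm_0\deq\shm$ is $(u+d)$-regular, we obtain exact sequences
\[
0\longrightarrow\shm_{s+1}\longrightarrow\OO_Y(-u-d-s\rho)^{\oplus N_s}\longrightarrow\shm_s\longrightarrow0\qquad(0\leq s<d).
\]
For $i>q$ and $j\geq u+v+b(Y)$ they give injections
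\[
H^i(\she\otimes\shm(j))\hookrightarrow H^{i+1}(\she\otimes\shm_1(j))\hookrightarrow\dots\hookrightarrow H^{i+d}(\she\otimes\shm_d(j)),
\]
and the last group is zero by \eqref{eqn:dim}.

If $q'>0$, take \eqref{eqn:shift} with $r_0(\shm')\leq u$. Then $r_{q'-1}(\shm'')\leq u$ by \eqref{eqn:shift2}. By induction on $q'$, the outer terms of
\[
H^{i-1}(\she\otimes\shm''(j))\longrightarrow H^i(\she\otimes\shm(j))\longrightarrow H^i(\she\otimes\shm'(j))
\]
vanish for $i>q+q'$ and $j\geq u+v+b(Y)$.
\end{proof}

Bigness on all subvarieties of large dimension is an infinite list of conditions. In order to reduce it modulo $p$, we record it in a finite form.

\begin{defi}
Let $Z\subseteq\PP^N$ be a variety and $D$ a divisor on $Z$. A \emph{$D$-tree} on $Z$ is a finite set of subvarieties of $Z$ that contains $Z$, together with the following data. Some of its members are marked as \emph{leaves}. For every other member $W$ we are given an integer $l_W\geq1$ and a non-zero section $s_W\in H^0(W,\OO_W(l_WD-A))$ whose zero set is a union of members.
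\end{defi}

Suppose that $D$ is big on every subvariety outside some class of subvarieties that includes all points. Then Kodaira's lemma and induction on dimension produce a $D$-tree whose leaves belong to that class.

\begin{lem}\label{lem:tree}
Let $\clq$ be a class of sheaves on $Z$ that is closed under extensions and contains every sheaf with $r_0\leq0$. Call a sheaf $\shm$ \emph{good} if $\shm(mD+jA)\in\clq$ for all but finitely many $(m,j)\in\NN^2$. Assume that there is a $D$-tree on $Z$ such that every $\OO_W$-module is good for each leaf $W$. Then every sheaf on $Z$ is good.
\end{lem}

\begin{proof}
Extensions of good sheaves are good. We show by induction on $\dim W$ that every $\OO_W$-module $\shm$ is good, for each member $W$ of the tree. We may assume that $W$ is not a leaf. Write $l=l_W$, and let $V$ be the zero set of $s_W$.

A sheaf with support in $V$ is an iterated extension of modules over the reduced irreducible components of $V$. These are members of smaller dimension, so such a sheaf is good. Dividing $\shm$ by its largest subsheaf supported in $V$, we may therefore assume that $s_W$ acts injectively on $\shm$. We get exact sequences
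\[
0\to\shm\big((m-l)D+(j+1)A\big)\to\shm(mD+jA)\to\overline{\shm}(mD+jA)\to0,
\]
in which $\overline\shm$ is supported in $V$, and hence is good.

Iterating, we see that $\shm(mD+jA)$ is an iterated extension of sheaves $\overline\shm(m'D+j'A)$ and of one sheaf $\shm(m'D+j'A)$ with $0\leq m'<l$. In all of them $m',j'\geq0$ and $m'+lj'=m+lj$. If $m+lj$ is large, then the former lie in $\clq$ because $\overline\shm$ is good, and the latter has $r_0\leq0$ by Serre vanishing.
\end{proof}

We also need to control top cohomology. Part (i) below follows the proof of \cite[Theorem 9.1]{Tot}.

\begin{lem}\label{lem:top}
Let $W\subseteq\PP^N$ be a variety of dimension $d\geq1$, and let $D$ be a divisor on $W$.
\begin{enumerate}[(i)]
\item If $-D$ is not pseudo-effective, then every sheaf $\shm$ on $W$ satisfies $r_{d-1}(\shm(mD+jA))\leq0$ for all but finitely many $(m,j)\in\NN^2$. In particular, $D$ is $(d-1)$-ample.
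\item Suppose that $k$ has characteristic $p>0$. If $r_{d-1}(\OO_W(lD))\leq-b(W)-2$ for some $l\geq1$, then $-D$ is not pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
The dualizing sheaf $\omega_W$ is torsion-free of rank one, and $H^d(W,\shg)$ is dual to $\operatorname{Hom}(\shg,\omega_W)$ for every sheaf $\shg$.

(i) The torsion-free sheaf $\mathcal{H}om(\shm,\omega_W)$ embeds into a direct sum of copies of $\OO_W(t)$ for some $t\geq0$. So if $H^d(W,\shm(mD+jA))\neq0$, then $(t-j)A-mD$ is effective. For $m\geq 1$ this makes $\frac tmA-D$ pseudo-effective, which bounds $m$, since the pseudo-effective cone is closed. Intersecting with $A^{d-1}$ then bounds $j$.

(ii) Let $\Fr$ be the absolute Frobenius morphism. For $\nu\gg0$, Serre vanishing gives $r_0(\Fr^\nu_*\omega_W)\leq1$. Lemma~\ref{lem:subadd} then yields $r_{d-1}(\OO_W(lD)\otimes\Fr^\nu_*\omega_W)\leq-1$, so that
\[
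H^d\big(W,\omega_W(p^\nu(lD-A))\big)=0 .
\]
By duality, $p^\nu(A-lD)$ has no non-zero sections for $\nu\gg0$. All large multiples of a big divisor are effective, so $A-lD$ is not big. Hence $-D$ is not pseudo-effective.
\end{proof}

Over $\CC$, the duality theorem of \cite{BDPP} shows that $e(D)\leq q$ exactly when $D$ has non-negative degree on the curves that move in irreducible families sweeping out a subvariety of dimension greater than $q$. Payne \cite{Pay} discovered that such conditions do not control the dimension of the base locus. Here is an example in which the gap is large.

\begin{eg}\label{eg:toric}
Let $n\geq3$, and let $X$ be the blow-up of $(\PP^1)^n$ at $x=(0,0,\dots,0)$ and $y=(\infty,0,\dots,0)$. Denote by $H$ the pull-back of $\OO(1,\dots,1)$, by $E_x$ and $E_y$ the exceptional divisors, and set
\[
D=4H-6E_x-E_y .
\]
We claim that $e(D)=e_+(D)=1$, whereas $\dim\Bminus(D)=\dim\Bplus(D)=n-1$.

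The sections of $mD$ are spanned by monomials $z^u$ with $0\leq u_i\leq4m$ and $\sum u_i\geq6m$. Such a monomial vanishes at $y$ to order $(4m-u_1)+\sum_{i\geq2}u_i\geq2m$. Thus $|mD|$ contains $mE_y$ in its fixed part for all $m$. As $D$ is big (see below), $E_y\subseteq\Bminus(D)\subseteq\Bplus(D)\neq X$.

Next, $D$ is big on every torus-invariant subvariety $V$ of dimension $d\geq2$. If $V$ lies in an exceptional divisor, then $D|_V$ is ample. Otherwise $V$ is the strict transform of a coordinate subvariety $(\PP^1)^d$. There the monomial with exponent $(4m,\dots,4m)$ has order $4dm>6m$ at $x$ and order at least $4(d-1)m>m$ at $y$, whenever these points lie on $(\PP^1)^d$. The inequalities are strict, so the polytope of $D|_V$ has dimension $d$.

Now let $Z$ be any subvariety of dimension at least $2$, and let $V$ be the smallest invariant subvariety containing it. The set $\Bplus(D|_V)$ is a proper closed invariant subset of $V$, so it does not contain $Z$. Hence $D|_Z$ is big. Finally, $D$ has degree $-3$ on the strict transform of the coordinate line through $x$ and $y$.
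\end{eg}

\section{A uniform bound via Frobenius}

All three theorems rest on one estimate, which we prove for the following four kinds of input at the same time.

\begin{defi}\label{defi:adm}
Let $\she$ be a complex of vector bundles on $Y$, and let $D$ be a divisor. The pair $(\she,D)$ is \emph{$q$-admissible} if one of the following holds.
\begin{enumerate}[(I)]
\item $r_q(\she)\leq0$, and $D$ is big on every subvariety of dimension greater than $q$.
\item $\she$ is a line bundle with $r_q(\she)\leq0$, and there is a morphism $\mu\colon Y\to Y_0$ to a proper scheme such that $\she$ and $D$ are $\mu$-ample and $D$ is big on every subvariety $W$ with $\dim\mu(W)>q$.
\item $\she=\OO_Y$, the divisor $D$ is big on every subvariety of dimension greater than $q+1$, and $-D$ is not pseudo-effective on any subvariety of dimension $q+1$.
\item $\she=\OO_Y$, the characteristic is positive, and $D$ is $q$-ample.
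\end{enumerate}
\end{defi}

\begin{thm}\label{thm:uniform}
For every sheaf $\shm$ on $Y$ there is an integer $C(\shm)$ such that
\[
r_q(\she\otimes\shm(D))\leq C(\shm)
\]
for all $q\geq 0$ and all $q$-admissible pairs $(\she,D)$.
\end{thm}

The idea is to find, on each subvariety, a single section that annihilates all the cohomology groups in question.

Let $Z\subseteq\PP^N$ be a variety of dimension $d\geq 1$ with homogeneous coordinate ring $R$. A general linear projection $Z\to\PP^d$ is finite and separable. It gives a polynomial subring $S=k[x_0,\dots,x_d]\subseteq R$ over which $R$ is finite, and the extension of fraction fields $K\subseteq K'$ is separable. Choose a basis $y_1,\dots,y_h$ of $K'$ over $K$ consisting of homogeneous elements of $R$. Then
\[
c\deq\det\big(\Tr_{K'/K}(y_iy_j)\big)
\]
is a non-zero homogeneous element of $S$, say of degree $a$. We call $c\in H^0(Z,\OO_Z(a))$ a \emph{discriminant} of $Z$.

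The next lemma is the graded form of an observation of Hochster and Huneke \cite[Section 6]{HH}.

\begin{lem}\label{lem:disc}
If $k$ has characteristic $p>0$, then for every $\nu\geq0$ multiplication by $c$ factors as
\[
\OO_Z\longrightarrow\Fr^\nu_*\OO_Z\longrightarrow\OO_Z(a).
\]
\end{lem}

\begin{proof}
Put $Q=p^\nu$. By separability, $(K')^{1/Q}=K^{1/Q}\otimes_KK'$. So every $f\in R^{1/Q}$ can be written uniquely as $\sum f_iy_i$ with $f_i\in K^{1/Q}$. The element $fy_j$ is integral over the normal ring $S^{1/Q}$, hence its trace $\sum_if_i\Tr(y_iy_j)$ lies in $S^{1/Q}$. Cramer's rule gives $cf_i\in S^{1/Q}$.

Let $\sigma\colon S^{1/Q}\to S$ be the $S$-linear projection that kills the monomials with a non-integral exponent, and extend it to $K^{1/Q}\to K$. The map $c\cdot(\sigma\otimes\mathrm{id}_{K'})$ is $K'$-linear, and it sends $f$ to $\sum\sigma(cf_i)y_i\in R$. It therefore restricts to an $R$-linear map $R^{1/Q}\to R$, homogeneous of degree $a$, which takes $1$ to $c$. The sheaf associated with the part of $R^{1/Q}$ of integral degree is $\Fr^\nu_*\OO_Z$, and the lemma follows.
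\end{proof}

\begin{prop}\label{prop:kill}
Let $(\she,D)$ be a $q$-admissible pair on the variety $Z$. Then the map
\[
c\colon H^i\big(Z,\she(D+tA)\big)\longrightarrow H^i\big(Z,\she(D+(t+a)A)\big)
\]
is zero for all $i>q$ and $t\geq b(Z)$.
\end{prop}

\begin{proof}
In the first three cases fix a $D$-tree on $Z$ whose leaves $W$ satisfy
\[
\text{(I)}\ \dim W\leq q,\qquad\text{(II)}\ \dim\mu(W)\leq q,\qquad\text{(III)}\ \dim W\leq q+1 .
\]
The hypotheses on subvarieties in Definition~\ref{defi:adm} will be used only through this tree and, in case (III), through the fact that $-D$ is not pseudo-effective on its leaves of dimension $q+1$.

\smallskip
\emph{Positive characteristic.} By Lemma~\ref{lem:disc} and the projection formula, our map factors through $H^i(Z,\she(t)\otimes\Fr^\nu_*\OO_Z(p^\nu D))$ for every $\nu$. So it is enough to find one $\nu$ with
\begin{equation}\label{eqn:goal}
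r_q\big(\she\otimes\Fr^\nu_*\OO_Z(p^\nu D)\big)\leq b(Z).
\end{equation}
Since $H^i((\Fr^\nu_*\shm)(j))=H^i(\shm(p^\nu j))$, for any $q'\geq 0$ we have
\begin{equation}\label{eqn:push}
r_{q'}(\shm)\leq0\quad\Longrightarrow\quad r_{q'}(\Fr^\nu_*\shm)\leq0 .
\end{equation}

In cases (I) and (II), let $\clq$ be the class of sheaves $\shm$ such that
\[
r_q(\she\otimes\Fr^\nu_*\shm)\leq b(Z)\qquad\text{for all }\nu\geq0 .
\]
It is closed under extensions. By \eqref{eqn:push} and Lemma~\ref{lem:subadd} it contains all sheaves with $r_0\leq0$. We check that a module $\shm$ over a leaf $W$ is good in the sense of Lemma~\ref{lem:tree}. In case (I) this follows from \eqref{eqn:dim}. In case (II), apply relative Serre vanishing to the projective bundle of $\OO_Z(D)\oplus\OO_Z(A)\oplus\she$, whose tautological line bundle is ample over $Y_0$. It shows that the higher direct images under $\mu$ of $\shm(mD+jA)\otimes\she^{\otimes l}$ vanish for all but finitely many $(m,j,l)\in\NN^3$. Hence, once $m+j$ is large, the group
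\[
H^i\big(Z,\she(t)\otimes\Fr^\nu_*(\shm(mD+jA))\big)=H^i\big(Z,\shm(mD+(j+p^\nu t)A)\otimes\she^{\otimes p^\nu}\big)
\]
is, for all $\nu,t\geq0$, the cohomology of a sheaf supported on $\mu(W)$. It therefore vanishes for $i>q$, and $\shm$ is good. In both cases Lemma~\ref{lem:tree} gives $\OO_Z(p^\nu D)\in\clq$ for large $\nu$, and this implies \eqref{eqn:goal}.

In case (III), let $\clq$ be the class of sheaves with $r_q\leq0$. Modules over leaves of dimension at most $q$ are clearly good, and modules over leaves of dimension $q+1$ are good by Lemma~\ref{lem:top}(i). Thus $r_q(\OO_Z(p^\nu D))\leq0$ for large $\nu$, by Lemma~\ref{lem:tree}. In case (IV) the same inequality holds by Lemma~\ref{lem:mumford}. In both cases \eqref{eqn:goal} follows from \eqref{eqn:push}.

\smallskip
\emph{Characteristic zero.} Fix $i>q$ and $t\geq b(Z)$. In case (III), use Lemma~\ref{lem:top}(i) to choose for every leaf $W$ of dimension $q+1$ an integer $l\geq 1$ with
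\begin{equation}\label{eqn:leaf}
r_q(\OO_W(lD))\leq-b(W)-2 .
\end{equation}
Choose a finitely generated $\ZZ$-algebra $\Lambda\subseteq k$ over which $Z\subseteq\PP^N$, $\she$, $D$, the elements $x_j$, $y_j$ and $c$, the tree, and the morphism $\mu$ of case (II) are all defined. After inverting an element of $\Lambda$, all these objects are flat over $\Lambda$, and the following hold at every geometric point $s$ of $\Spec\Lambda$.
\begin{enumerate}[(a)]
\item The ring $R_s$ is a domain. The members $W_s$ are varieties of the same dimensions as the $W$, and together with the sections $(s_W)_s$ they form a $D_s$-tree on $Z_s$. In case (II), $\she_s$ and $D_s$ are $\mu_s$-ample, and the images of the leaves have dimension at most $q$. These are standard spreading-out statements \cite[\S\S8--9]{EGA}.
\item The element $c_s$ is a discriminant of $Z_s$. Indeed, $R$ is finite over $S$, and for some non-zero $g\in S$ the module $R_g$ is free over $S_g$ with basis $y_1,\dots,y_h$. Both facts spread out, traces on free modules commute with base change, and we may assume that $g_sc_s\neq0$.
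\item One has $b(W_s)\leq b(W)$ for every member $W$. The inequality $r_q(\she)\leq0$ in cases (I) and (II), and the inequalities \eqref{eqn:leaf} in case (III), remain true at $s$. Indeed, relative Serre vanishing over $\Lambda$ takes care of all large twists at once, and semicontinuity applies to the finitely many that remain.
\item The rank of the map in the statement, for our fixed $i$ and $t$, is the same at $s$ as over $k$. For this, make all hypercohomology modules of the two complexes free over $\Lambda$, so that they commute with base change, and make the cokernel of the map free as well.
\end{enumerate}
Take $s$ above a closed point of $\Spec\Lambda$, so that its characteristic is positive. In case (III), property (c) and Lemma~\ref{lem:top}(ii) show that $-D_s$ is not pseudo-effective on the leaves of dimension $q+1$. The first part of the proof now applies to $Z_s$, and $t\geq b(Z_s)$. So the map is zero at $s$, and by (d) it is zero over $k$.
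\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We use induction on $\dim\shm$; in dimension $0$ the claim follows from \eqref{eqn:dim}. The assertion is stable under extensions and under twisting by multiples of $A$. Every sheaf has a finite filtration with quotients of the form $\OO_Z(j)$, where $Z$ is a subvariety of its support. So we may assume that $\shm=\OO_Z$ with $\dim Z\geq1$.

Put $u=\max\{r_0(\OO_Z),0\}+b(Y)$, and let $(\she,D)$ be $q$-admissible on $Y$. In cases (I) and (II), Lemma~\ref{lem:subadd} gives $r_q(\she|_Z)\leq u$, so $(\she|_Z(u),D|_Z)$ is $q$-admissible on $Z$. In cases (III) and (IV), the pair $(\OO_Z,D|_Z)$ is $q$-admissible on $Z$.

Fix a discriminant $c$ of $Z$, of degree $a$ and with zero scheme $V$. Note that $u$, $a$ and $V$ are independent of $q$ and of $(\she,D)$. Consider the exact sequence
\[
0\longrightarrow\OO_Z(-a)\stackrel{c}{\longrightarrow}\OO_Z\longrightarrow\OO_V\longrightarrow0 .
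\]
By Proposition~\ref{prop:kill}, the restriction map
\[
H^i\big(\she\otimes\OO_Z(D+tA)\big)\longrightarrow H^i\big(\she\otimes\OO_V(D+tA)\big)
\]
is injective for $i>q$ and $t\geq u+b(Z)+a$. As $\dim V<\dim Z$, we can take
\[
C(\OO_Z)=\max\{u+b(Z)+a,\ C(\OO_V)\}.\qedhere
\]
\end{proof}

\section{Partial regularity of twists}

In this section $X$ is a projective scheme of dimension $n$, embedded by a very ample divisor $A$. For $0\leq q<n$ and a divisor $D$ set
\[
\sigma_q(D)\deq\sup_{\dim\shg>q}\big(r_q(\shg(D))-r_q(\shg)\big).
\]
The function $\tau_q$ of the introduction is subadditive and positively homogeneous, and $\tau_q(D)\leq0$ if and only if $e(D)\leq q$.

\begin{thm}\label{thm:A}
There is a constant $C=C(X,A)$ such that
\[
\tau_q(D)\leq\sigma_q(D)\leq\tau_q(D)+C
\]
for every $0\leq q<n$ and every divisor $D$.
\end{thm}

\begin{proof}
We begin with the upper bound. Let $\dim\shg>q$. After a twist we may assume that $r_q(\shg)=0$. Let $\she$ be the part in degrees $-n,\dots,0$ of a resolution of $\shg$ by vector bundles. Its only cohomology sheaf besides $\shg$ sits in degree $-n$. Hence $H^i(X,\she(B))\simeq H^i(X,\shg(B))$ for all $i\geq1$ and all divisors $B$.

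Put $t=\lfloor\tau_q(D)\rfloor+1$. The divisor $D+tA$ is big on every subvariety of dimension greater than $q$, so $(\she,D+tA)$ is $q$-admissible of type (I). Theorem~\ref{thm:uniform} gives
\[
r_q(\shg(D))=r_q(\she(D+tA))+t\leq C(\OO_X)+\tau_q(D)+1 .
\]
This proves the upper bound with $C=C(\OO_X)+1$. In particular, $\sigma_q(D)$ is an integer, and the supremum is attained.

For the lower bound we first check that $\sigma_{q+1}(D)\leq\sigma_q(D)$ if $q+1<n$. Let $\dim\shg>q+1$. Form the sequence \eqref{eqn:shift} for $\shg$, with $l$ so large that
\[
r_0(\shg')<r_{q+1}(\shg)\qquad\text{and}\qquad r_0(\shg'(D))<r_{q+1}(\shg(D)).
\]
Then \eqref{eqn:shift2} shows that $r_q(\shg'')=r_{q+1}(\shg)$ and $r_q(\shg''(D))=r_{q+1}(\shg(D))$. These numbers are finite, so $\dim\shg''>q$, and the inequality follows.

Now let $Z$ be a subvariety of dimension $d>q$, and put $B=D+\sigma_q(D)A$. Since $\sigma_{d-1}(D)\leq\sigma_q(D)$, twisting by $B$ never increases $r_{d-1}$. Therefore
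\[
r_{d-1}(\OO_Z(-mB))\geq r_{d-1}(\OO_Z)>-\infty\qquad\text{for all }m\geq0 .
\]
Thus $-B|_Z$ is not $(d-1)$-ample, and $B|_Z$ is pseudo-effective by Lemma~\ref{lem:top}(i). This holds for every such $Z$, so $\tau_q(D)\leq\sigma_q(D)$.
\end{proof}

\begin{cor}\label{cor:linear}
Let $0\leq q<n$, and let $L$ be a divisor. Then $e_+(L)\leq q$ if and only if $\tau_q(L)<0$. In that case the following hold.
\begin{enumerate}[(i)]
\item For every sheaf $\shf$ and every divisor $D$ with $e(D)\leq q$,
\[
H^i(X,\shf(mL+D))=0
\]
whenever $i>q$, $m\geq 1$ and $m\,|\tau_q(L)|\geq r_q(\shf)+C$. In particular, $L$ is $q$-ample.
\item For every $m\geq1$ there is a sheaf $\shf$ with $m\,|\tau_q(L)|\geq r_q(\shf)-1$ and $H^i(X,\shf(mL))\neq0$ for some $i>q$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\tau_q(L)<0$, then clearly $e_+(L)\leq q$. Conversely, suppose that $e_+(L)\leq q$. On each irreducible component of $X$ choose an $L$-tree with leaves of dimension at most $q$, and let $l$ be the largest of the integers $l_W$. Given a subvariety $Z$ with $\dim Z>q$, let $W$ be a minimal member of these trees that contains $Z$. It is not a leaf, and $s_W|_Z\neq0$ by minimality. So $L-\frac1lA$ is pseudo-effective on $Z$, and $\tau_q(L)\leq-1/l$.

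In (i) we may assume that $\dim\shf>q$. Since $\tau_q(mL+D)\leq m\tau_q(L)$, Theorem~\ref{thm:A} gives
\[
r_q(\shf(mL+D))\leq r_q(\shf)-m|\tau_q(L)|+C\leq0 .
\]

For (ii), take a sheaf $\shf$ that attains $\sigma_q(mL)$, twisted so that $r_q(\shf(mL))=1$. Then $H^i(X,\shf(mL))\neq0$ for some $i>q$, and $1-r_q(\shf)=\sigma_q(mL)\geq-m|\tau_q(L)|$.
\end{proof}

Because Corollary~\ref{cor:linear} is uniform in $\shf$, we can apply it to the sheaves $\shf(D)$ with $D$ varying.

\begin{thm}\label{thm:B}
Let $q\geq0$. Let $\mathcal D_q$ be the set of $q$-almost ample divisors $D$ on $X$, subject in characteristic zero to the condition $e(D)\leq q+1$. Let $L$ be a divisor and $\shf$ a sheaf. There is an integer $m_0(L,\shf)$ such that
\[
H^i(X,\shf(mL+D))=0\qquad\text{for all $m\geq m_0(L,\shf)$ and all $D\in\mathcal D_q$}
\]
in each of the following situations:
\begin{enumerate}[(i)]
\item $e_+(L)\leq q$ and $i>q$;
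\item $L$ is $q'$-ample and $i>q+q'$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $q<n$. We claim that $(\OO_X,D+A)$ is $q$-admissible for every $D\in\mathcal D_q$. In positive characteristic it is of type (IV). In characteristic zero, $D+A$ is big on every subvariety of dimension greater than $q+1$. Suppose that $-(D+A)$ were pseudo-effective on a subvariety $W$ of dimension $q+1$. Then $-(2D+A)$ would be big on $W$, and duality would give
\[
H^{q+1}\big(W,\omega_W(m(2D+A))\big)\neq0\qquad\text{for }m\gg0 .
\]
This is impossible, as $2D+A$ is $q$-ample. So the pair is of type (III).

Theorem~\ref{thm:uniform} now shows that $r_q(\shf(D))\leq C(\shf)+1$ for all $D\in\mathcal D_q$. In situation (i) apply Corollary~\ref{cor:linear}(i) to the sheaf $\shf(D)$, with the zero divisor as twist. In situation (ii) apply Lemma~\ref{lem:subadd} to $\OO_X(mL)$ and $\shf(D)$, and recall that $r_{q'}(\OO_X(mL))\to-\infty$.
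\end{proof}

\begin{rmk}
Almost ampleness is necessary here. Suppose that for every $\shf$ the groups $H^i(X,\shf(mA+lD))$ vanish for $i>q$, $m\geq m_0(\shf)$ and all $l\geq1$. Replacing $l$ by $ml$, we see that $lD+A$ is $q$-ample for all $l\geq 1$.

If $e(D)\leq2$, then the extra condition in characteristic zero holds for every $q$ such that $D$ is $q$-almost ample, because $0$-almost ample divisors are nef. This covers all divisors on surfaces and all pseudo-effective divisors on three-dimensional varieties.
\end{rmk}

\begin{question}\label{q:open}
Does Theorem~\ref{thm:B} hold in characteristic zero for all $q$-almost ample divisors?
\end{question}

Our method does not decide this, because $q$-ampleness need not survive reduction modulo $p$. Indeed, Frobenius amplitude at most $q$ implies Kodaira vanishing in degrees above $q$ \cite[Section 8]{Ara}, and the latter fails for some $1$-ample line bundles on the flag threefold \cite{Ott}.

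\section{Fujita vanishing with arbitrary twists}

We now allow $X$ to be any proper scheme over $k$. A divisor on a proper variety $Z$ is called pseudo-effective if its pull-back to some projective birational model $Z'\to Z$ is pseudo-effective.

Its pull-back under any surjection $W\to Z$ from a projective variety is then pseudo-effective as well. To see this, pull back to the component of $W\times_ZZ'$ that is birational to $W$, and use that pseudo-effectivity descends along birational morphisms of projective varieties. In particular, the definition agrees with the usual one when $Z$ is projective.

\begin{thm}\label{thm:C}
Let $X$ be a proper scheme over $k$, $L$ a $q$-ample divisor, and $\shf$ a coherent sheaf. There is an integer $m_0(L,\shf)$ such that for every divisor $D$ on $X$,
\[
H^i(X,\shf(mL+D))=0\qquad\text{for $i>\max\{q,e(D)\}$ and $m\geq m_0(L,\shf)$.}
\]
\end{thm}

The divisor $L$ is also $q'$-ample for each of the finitely many $q'$ with $q\leq q'\leq\dim X$. So it suffices to treat the divisors $D$ with $e(D)\leq q$, and from now on we consider only these. The first step is to replace $\shf$ by a sheaf that comes from a projective variety.

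\begin{lem}\label{lem:reduction}
It is enough to prove the following. If $Z\subseteq X$ is a subvariety of positive dimension, and $\shj\subseteq\OO_Z$ is a non-zero ideal whose blow-up is projective over $k$, then Theorem~\ref{thm:C} holds for $\shf=\shj^l$ for some $l\geq1$.
\end{lem}

\begin{proof}
We argue by induction on $\dim\shf$, the case of dimension $0$ being clear. The assertion of the theorem is stable under extensions. Every coherent sheaf has a finite filtration whose quotients are non-zero ideal sheaves of subvarieties \cite[Tag 01YF]{Stacks}. So we may take $\shf$ to be a non-zero ideal $\shi\subseteq\OO_Z$, with $\dim Z>0$.

By Chow's lemma in the form of \cite[Corollaire 5.7.14]{RG}, there is a non-zero ideal $\shj_0\subseteq\OO_Z$ whose blow-up $Z_0$ is projective over $k$. The blow-up of $\shj\deq\shi\shj_0$ is the blow-up of $Z_0$ along $\shi\cdot\OO_{Z_0}$, so it is projective too. By assumption the theorem holds for some $\shj^l\subseteq\shi$. It holds for $\shi/\shj^l$ by induction, and hence for $\shi$.
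\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Z$ and $\shj$ be as in Lemma~\ref{lem:reduction}, and let $\mu\colon Y\to Z$ be the blow-up of $\shj$. The line bundle $\shh\deq\shj\cdot\OO_Y$ is $\mu$-ample. Fix a very ample divisor $A$ on $Y$, and put $t=C(\OO_Y)+1$, with $C(\OO_Y)$ as in Theorem~\ref{thm:uniform}. Choose $l$ so large that
\begin{enumerate}[(a)]
\item $\shh^{\otimes l}(-t)$ is $\mu$-ample;
\item $\mu_*\shh^{\otimes l}=\shj^l$;
\item the sheaves $\shh^{\otimes l}$ and $\shh^{\otimes l}(-t-i)$, for $1\leq i\leq\dim Y$, have no higher direct images under $\mu$.
\end{enumerate}
Set
\[
\she_m\deq\shh^{\otimes l}(-t)\otimes\mu^*\OO_Z(mL).
\]
By (c) and the $q$-ampleness of $L$, there is an $m_0$ such that
\[
H^i(Y,\she_m(-i))=H^i\big(Z,\mu_*(\shh^{\otimes l}(-t-i))\otimes\OO_Z(mL)\big)=0
\]
for $q<i\leq\dim Y$ and $m\geq m_0$. Lemma~\ref{lem:mumford} gives $r_q(\she_m)\leq0$ for these $m$. No twist $D$ has been involved so far.

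Let $e(D)\leq q$, and put $D'=\mu^*(D|_Z)+A$. Both $\she_m$ and $D'$ are $\mu$-ample. If $W\subseteq Y$ is a subvariety with $\dim\mu(W)>q$, then $D$ is pseudo-effective on $\mu(W)$, so $D'$ is big on $W$. Thus $(\she_m,D')$ is $q$-admissible of type (II) for $m\geq m_0$. By Theorem~\ref{thm:uniform}, the line bundle
\[
\she_m\big(D'+(t-1)A\big)=\shh^{\otimes l}\otimes\mu^*\OO_Z(mL+D)
\]
has no cohomology in degrees above $q$. By (b), (c) and the projection formula, this says that
\[
H^i\big(X,\shj^l(mL+D)\big)=0\qquad\text{for $i>q$ and $m\geq m_0$.}\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:sharp}
If $L$ is not $(q-1)$-ample, then for some $\shf$ the conclusion fails in degree $q$, already for $D=0$.

The term $e(D)$ is also needed, for every $D$. Let $X$ be projective and $d=e(D)>0$. Choose a subvariety $Z$ of dimension $d$ and an integer $l\geq 1$ such that $lD+A$ is not pseudo-effective on $Z$. By Lemma~\ref{lem:top}(i), the divisor $L\deq-(lD+A)|_Z$ is $(d-1)$-ample on $Z$. All positive multiples of $D|_Z$ have $e=d$, and
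\[
H^d\big(Z,\OO_Z(mL+mlD)\big)=H^d(Z,\OO_Z(-mA))\neq0\qquad\text{for }m\gg0 .
\]
\end{rmk}

We close with two consequences. The first should be compared with the general bound $q+q'$ for the sum of a $q$-ample and a $q'$-ample divisor \cite[Theorem 8.3]{Tot}. The second extends Fujita's growth estimate for nef divisors \cite[Theorem 1.4.40]{PAG}.

\begin{cor}
Let $D$ be a divisor on a proper scheme $X$, with $e(D)\leq q$.
\begin{enumerate}[(i)]
\item If $L$ is $q$-ample, then so is $L+D$.
\item If $X$ is projective and $\shf$ is a sheaf of dimension $d$, then
\[
h^i(X,\shf(mD))=O(m^{d-i+q})\qquad\text{for all }i\geq q .
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{thm:C} to the twists $mD$.

We prove (ii) by induction on $i$. For $i=q$ it is the standard bound $O(m^d)$ \cite[Proposition 1.31]{Deb}. Let $i>q$. By Theorem~\ref{thm:C} there is a $j_0\geq1$ such that $H^i(X,\shf(mD+j_0A))=0$ for all $m\geq0$. Choose a hyperplane $H$ that contains no associated point of $\shf$. The restriction sequences give
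\[
h^i(X,\shf(mD))\leq\sum_{j=1}^{j_0}h^{i-1}\big(X,\shf|_H(mD+jA)\big).
\]
Since $\dim\shf|_H\leq d-1$, each term on the right is $O(m^{d-i+q})$ by induction.
\end{proof}

\end{document}
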